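\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Num}{\operatorname{Num}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Weak Lefschetz and finite dimensionality]{Weak Lefschetz and finite dimensionality for Voevodsky motives}
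\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The relative duality of Barbieri-Viale and Kahn \cite{bvk} exchanges the motives $M(X-Z,Y)$ and $M(X-Y,Z)$. In its variant for ample divisors in general position, both motives come from affine varieties, so their cohomology sits in a single degree \cite[Lemma 3.3]{beil}. These are the objects from which one hopes to build an abelian category of mixed motives. We show that they can fail to be finite dimensional, in the sense of Kimura and O'Sullivan, only if the weak Lefschetz theorem fails for motivic homology.

More precisely, let $k$ be any field and take rational coefficients. Theorem \ref{t1} says that, if such a motive $P$ has rank $r$, then $\Lambda^{r+1}P$ can be built from motives of affine varieties placed in arbitrarily negative degrees. This result is unconditional. It implies that a cohomology theory with values in an arbitrary rigid abelian $\otimes$-category is finite dimensional as soon as it satisfies Artin vanishing (Corollary \ref{c1}).

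Its main application concerns the following motivic form of the theorem of Andreotti--Frankel and Artin:
\begin{equation}\tag{WL}
H_j(X,\Q(m))=0\quad\text{for $X$ affine over $k$, $j>\dim X$, $m\in\Z$.}
\end{equation}
For $X=\Spec k$ this is the Beilinson--Soul\'e vanishing in negative degrees. For the complement of a smooth hyperplane section it gives Hartshorne's weak Lefschetz conjecture for Chow groups \cite{hart}. Statement (WL) is open, and we do not prove it. It refers neither to a realisation nor to numerical equivalence. Nevertheless, we prove in Theorems \ref{t2} and \ref{t3} that it implies:
\begin{itemize}
\item over any field, that all geometric motives are Schur finite and that the Chow motives of all smooth complete intersections are finite dimensional;
\item over a finite field and for \emph{all} smooth projective varieties, the Kimura--O'Sullivan conjecture, the existence of Chow--K\"unneth decompositions, Grothendieck's standard conjecture of Lefschetz type and Parshin's conjecture.
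\end{itemize}
The second implication can be reversed if homological and numerical equivalence agree.

The closest earlier work is due to Ayoub and to Bondarko. Ayoub \cite[\S 5]{ayoub} deduced Schur finiteness from the conjectural conservativity of nearby cycles; the plan of reducing to hypersurfaces, and then to the Fermat hypersurface, is his. Bondarko singled out the motives $P$ in \cite[\S 10]{bsurvey}. He states there that their finite dimensionality can be deduced from some weak Lefschetz property of motivic cohomology; we know of no proof in the literature. In \cite{bcons} he obtains it from the conservativity of realisations, and derives the consequence for numerical motives which appears here as Theorem \ref{t2} c). Parshin's conjecture was known to follow from the Tate conjecture together with Beilinson's conjecture on rational equivalence \cite{geisser} or with finite dimensionality \cite{kahn}.

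The proof of Theorem \ref{t1} rests on relative duality, on a specialisation principle (both in Section \ref{s2}) and on a pencil of hypersurfaces whose affine part has a self-dual motive (Lemma \ref{l2}). Over a finite field we add Deligne's gcd theorem, used in the manner of Katz and Messing \cite{km}, and Soul\'e's Frobenius argument \cite{soule}. Resolution of singularities is not assumed.

We use freely the six operations on constructible rational motives, together with purity, continuity and Verdier duality, for which we refer to \cite{cd,cis}.

\section{Relative motives and cells}

Schemes are separated and of finite type over a field. We write $DM_c(S)$ for the category of constructible motives over $S$ with rational coefficients and $\un$ for its unit. Thus $DM_c(k)$ is the rigid category $DM_{gm}(k)$ of \cite{voetri}, which contains Chow motives as a full subcategory. For a $k$-scheme $S$, the direct image of $K\in DM_c(S)$ in $DM_{gm}(k)$ is written $R\Gamma(S,K)$. By cohomology, or realisation, we mean geometric $\ell$-adic cohomology for a fixed $\ell$ invertible in $k$.

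\begin{defn}\label{d1} Let $X$ be a $k$-scheme, $Y\subseteq X$ a closed subset and $j:X-Y\to X$ the inclusion. We put
\[h(X)=R\Gamma(X,\un),\qquad h(X,Y)=R\Gamma(X,j_!\un).\]
\end{defn}

These are the duals of $M(X)$ and $M(X,Y)$. They commute with extension of the base field, we have $h(X\times X')\simeq h(X)\otimes h(X')$, and there is an exact triangle
\begin{equation}\label{e1}
h(X,Y)\to h(X)\to h(Y)\by{+1}.
\end{equation}
Motivic homology is
\[H_j(X,\Q(m))=\Hom(\un(m)[j],M(X))=\Hom(h(X)(m)[j],\un).\]

\begin{defn}\label{d2} Let $D^{\le0}=D^{\le 0}(k)$ be the smallest strictly full subcategory of $DM_{gm}(k)$ which is stable under extensions and direct summands and contains $h(X)(m)[j]$ for $X$ affine (possibly singular), $j\ge\dim X$ and $m\in\Z$. Put $D^{\le a}=D^{\le0}[-a]$ and $D^{-\infty}=\bigcap_a D^{\le a}$.

A \emph{cell} is an object $P$ such that $P$ and its dual $P^*$ lie in $D^{\le0}$. An object $M\in D^{\le0}$ is \emph{almost even} if $\Lambda^nM\in D^{\le-1}$ for some $n\ge1$.
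\end{defn}

By the K\"unneth formula, $D^{\le a}\otimes D^{\le b}\subseteq D^{\le a+b}$. By \eqref{e1},
\begin{equation}\label{e2}
h(X,Y)\in D^{\le d}\quad\text{if $X$ is affine, $\dim X\le d$ and $\dim Y<d$.}
\end{equation}
By Artin's vanishing theorem, the realisation of a cell $P$ is concentrated in degree $0$. We call its dimension the \emph{rank} of $P$; it equals the trace of $1_P$ in $\End(\un)=\Q$.

\begin{lemma}\label{l1} a) The class of almost even objects contains $D^{\le-1}$ and is stable under Tate twists, direct summands and extensions.\\
b) Lying in $D^{\le 0}$ and being almost even are preserved by field extensions, and can be checked after an algebraic extension.\\
c) Let $P$ be a cell of rank $r$. If $P$ or $P^*$ is almost even, then $\Lambda^{r+1}P\in D^{-\infty}$.
\end{lemma}

\begin{proof} a) Only extensions need an argument. If $M\in D^{\le 0}$ and $\Lambda^nM\in D^{\le-1}$, then $\Lambda^{n+1}M\in D^{\le -1}$, as it is a summand of $\Lambda^nM\otimes M$. Now, for an exact triangle $M'\to M\to M''\by{+1}$, the object $\Lambda^nM$ is an iterated extension of the $\Lambda^iM'\otimes\Lambda^{n-i}M''$ \cite{gul,mazza}. These all lie in $D^{\le-1}$ if $M',M''$ are almost even and $n$ is large.

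b) The first assertion is clear. For the second, continuity reduces us to a finite extension $p:\Spec k'\to\Spec k$. Then $p_*$ respects the generators of $D^{\le0}$, and $M$ is a summand of $p_*p^*M$.

c) For $n\ge r+1$ large enough, $L=\Lambda^nP$ is a cell with $L\otimes L^*\in D^{\le-1}$. As $L$ is a summand of $(L\otimes L^*)^{\otimes j}\otimes L$ for all $j$, it lies in $D^{-\infty}$. Let $a_n$ be the antisymmetriser of $P^{\otimes n}$. Its partial trace over the last factor is $\frac{r-n+1}{n}a_{n-1}$. So, if $n>r+1$, $\Lambda^{n-1}P$ is a summand of $\Lambda^nP\otimes P^*$. We conclude by descending induction on $n$.
\end{proof}

\section{Relative duality and specialisation}\label{s2}

The next statement is the analogue of the main theorem of \cite{bvk} in which disjointness is replaced by transversality. The argument is that of \cite[Lemma 3.3]{beil}.

\begin{prop}\label{p1} Assume $k$ algebraically closed. Let $\bar X\subseteq\P^N$ be closed, and let $U\subseteq\bar X$ be open, smooth and affine of pure dimension $d$, with complement $Y$ of dimension $<d$. There is a dense open subset $\Omega$ of the dual projective space such that, for any extension $K/k$ and any $H\in\Omega(K)$, the scheme $U_K\cap H$ is smooth of dimension $<d$ and
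\[h(\bar X_K-H,Y_K-H)^*\simeq h(U_K,U_K\cap H)(d)[2d].\]
In particular, $h(\bar X_K-H,Y_K-H)[d]$ and $h(U_K,U_K\cap H)[d]$ are cells.
\end{prop}

\begin{proof} Let $j:U\to\bar X$ be the inclusion and $j_I$ its pull-back to the incidence variety $I\subset\bar X\times\check\P^N$. Since $I\to\bar X$ is smooth, $j_*\un$ pulls back to $(j_I)_*\un$. By generic base change \cite[Th. 2.4.2]{cis}, the formation of $(j_I)_*\un$ commutes with base change over a dense open subset $\Omega\subseteq\check\P^N$. By Bertini's theorem we may assume that the hyperplanes of $\Omega$ are transverse to $U$.

Take $H\in \Omega(K)$ and drop $K$ from the notation. Let $i:\bar X\cap H\to\bar X$, $j_H:U\cap H\to\bar X\cap H$, $v:\bar X-H\to\bar X$ and $v':U-H\to U$ be the inclusions. We have arranged that $i^*j_*\un\iso(j_H)_*\un$. By localisation, $j_*v'_!\un\simeq v_!v^*j_*\un$. Hence the Verdier dual of $v_*v^*j_!\un$ is $j_*v'_!\un(d)[2d]$. Applying $R\Gamma(\bar X,-)$ gives the isomorphism. The last assertion follows from \eqref{e2}.
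\end{proof}

\begin{cor}\label{c0} For any $k$, the cells generate $DM_{gm}(k)$ as a thick subcategory.
\end{cor}

\begin{proof} If $k$ is algebraically closed, the category is generated by the $h(U)(m)$ with $U$ smooth and affine. Apply \eqref{e1} to $(U,U\cap H)$ and argue by induction on $\dim U$. The general case follows as in Lemma \ref{l1} b), since $p_*$ commutes with duality and therefore preserves cells.
\end{proof}

\begin{prop}\label{p2} Let $\sX\to\A^1_k$ be an affine morphism with fibres of dimension $\le d$, with generic fibre $X_\eta$ and fibre $X_0$ at the origin. Suppose that, for some $k$-scheme $T$, there is an $\A^1$-morphism $\sX\to T\times\A^1$ which is smooth along $X_0$. If $h(X_\eta)[d]$ is almost even over $k(\eta)$, then $h(X_0)[d]$ is almost even over $k$.
\end{prop}

\begin{proof} We first observe that, if $K\in DM_c(\A^1)$ has $K_\eta\in D^{\le a}(k(\eta))$, then
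\begin{equation}\label{e3}
R\Gamma(C,K)\in D^{\le a+1}(k)\quad\text{for all small enough open $C\subseteq\A^1$.}
\end{equation}
Indeed, by continuity this property only depends on $K_\eta$ and is stable under extensions and summands. It holds for the generators because an affine $k(\eta)$-scheme of dimension $e$ spreads out to an affine $k$-scheme of dimension $e+1$.

Choose $n$ with $\Lambda^n(h(X_\eta)[d])\in D^{\le-1}$. Let $\pi:\sX_n\to\A^1$ be the $n$-th fibre power of $\sX$. Let $K$ be the shift by $nd$ of the summand of $\pi_*\un$ on which the symmetric group acts through $\operatorname{sgn}^{d+1}$. By the K\"unneth formula, $K_\eta\simeq\Lambda^n(h(X_\eta)[d])$.

Let $i$ be the inclusion of the origin and $i'$ that of $X_0^n$ in $\sX_n$. As $\sX_n$ is smooth over $T^n\times\A^1$ along $X_0^n$, relative purity and smooth base change show that the exchange map $\pi^*i^!\un\to i'^!\un$ is invertible. It is equivariant by naturality. Therefore
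\[i^!K\simeq\Lambda^n(h(X_0)[d])(-1)[-2].\]

Take a small open $C\not\ni0$ and consider the exact triangle
\[R\Gamma(C,K)[-1]\to i^!K\to R\Gamma(C\cup\{0\},K)\by{+1}.\]
The first term lies in $D^{\le1}$ by \eqref{e3}. So does the third, since $\pi^{-1}(C\cup\{0\})$ is affine of dimension $\le nd+1$. Hence $i^!K\in D^{\le1}$, that is, $\Lambda^n(h(X_0)[d])\in D^{\le-1}$.
\end{proof}

\section{Finite dimensionality}

Recall from \cite{kimura,ak,mazza} that an object is \emph{finite dimensional} if it is the sum of an object killed by an exterior power and an object killed by a symmetric power, and \emph{Schur finite} if it is killed by some Schur functor.

\begin{thm}\label{t1} Over any field, every object of $D^{\le0}$ is almost even. In particular, $\Lambda^{r+1}P\in D^{-\infty}$ for every cell $P$ of rank $r$.
\end{thm}

Weil cohomologies with values in general rigid abelian $\otimes$-categories are studied in \cite{univ}. For their triangulated counterparts, Theorem \ref{t1} shows that Artin vanishing leads back to Tannakian categories.

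\begin{cor}\label{c1} Let $\sA$ be a rigid abelian $\Q$-linear $\otimes$-category and let $R:DM_{gm}(k)\to D^b(\sA)$ be a triangulated $\otimes$-functor. Suppose that $H^iR(h(X)(m))=0$ for $X$ affine, $i>\dim X$ and $m\in\Z$. Then each $H^iR(M)$, for $M\in DM_{gm}(k)$, is killed by an exterior power. If $\End_\sA(\un)$ is a field, these objects lie in a Tannakian subcategory of $\sA$.
\end{cor}

\begin{thm}\label{t2} Suppose that {\rm (WL)} holds over $k$.\\
a) Every cell $P$ of rank $r$ satisfies $\Lambda^{r+1}P=0$, and every object of $DM_{gm}(k)$ is Schur finite.\\
b) The Chow motive of a smooth complete intersection in projective space is finite dimensional.\\
c) If $k$ is perfect, every numerical motive over $k$ is finite dimensional.
\end{thm}

\begin{thm}\label{t3} Let $k$ be finite. If {\rm (WL)} holds over $k$, then the following statements hold for every smooth projective $k$-variety $X$ of pure dimension $n$.\\
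a) There is a Chow--K\"unneth decomposition $h(X)=\bigoplus h^w(X)$ such that each $h^w(X)[w]$ is a cell, and $h(X)$ is finite dimensional.\\
b) For $L$ an ample class and $w\le n$, the morphism
\[L^{n-w}:h^w(X)\to h^{2n-w}(X)(n-w)[2n-2w]\]
is an isomorphism of Chow motives. In particular, $X$ satisfies the standard conjecture of Lefschetz type.\\
c) $K_i(X)\otimes\Q=0$ for $i>0$.

Conversely, suppose that all Chow motives over $k$ are finite dimensional, that c) holds for all $X$, and that homological and numerical equivalence agree over $k$. Then {\rm (WL)} holds over $k$.
\end{thm}

We prove Theorem \ref{t1} in Section \ref{s4} and deduce the other three statements in Section \ref{s5}.

\section{Proof of Theorem \protect\ref{t1}}\label{s4}

Let $\rho:X\to S$ be a smooth family of complete intersections of dimension $d$ over a smooth base, with hyperplane class $\xi$. The powers of $\xi$ define a morphism
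\[T=\bigoplus_{i=0}^d\un(-i)[-2i]\to\rho_*\un.\]
The Poincar\'e pairing is perfect on $T$: its matrix is antitriangular, with the degree on the antidiagonal. So $\rho_*\un=T\oplus V$, where the \emph{primitive motive} $V$ is the orthogonal of $T$. It is dualisable, commutes with base change, and satisfies $V^*\simeq V(d)[2d]$.

We shall use two classical facts on the Fermat hypersurface $z_1^E+\dots+z_N^E=0$ over an algebraically closed field in which $E$ is invertible; see \cite{ks}. First, its motive lies in the $\otimes$-category generated by curves. Hence it is finite dimensional, and a summand of one of its tensor powers is zero if it has no cohomology \cite{kimura}. Secondly, the characters of $\mu_E^N$ in its primitive cohomology are the $(a_i)\in(\Z/E)^N$ with all $a_i\ne0$ and $\sum a_i=0$.

\begin{lemma}\label{l2} Let $k$ be algebraically closed, $d\ge1$, $N=d+1$ and $f\in k[x_1,\dots,x_N]$. Let $e_1,\dots,e_N$ be pairwise coprime integers $>\max(1,\deg f)$ which are invertible in $k$. Let $B_c\subset\A^N$ be the hypersurface
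\[x_1^{e_1}+\dots+x_N^{e_N}+f(x)+c=0.\]
Then $h(B_c)[d]$ is almost even for all but finitely many $c\in k$.
\end{lemma}

\begin{proof} 1) \emph{The pencil.} Put $E=\prod e_i$, $\Gamma=\prod\mu_{E/e_i}$ and
\[g(z)=f(z_1^{E/e_1},\dots,z_N^{E/e_N}),\]
so that $\deg g<E$. Consider the hypersurface
\[z_1^E+\dots+z_N^E+a^E+b^Eg(z/b)=0\]
in $\P^{N+1}$. Its sections by the hyperplanes containing $\{a=b=0\}$ form a flat projective family $\rho:\sX\to\P^1$, with parameter $t=a/b$. The group $\Gamma$ acts on it through the $z_i$. The fibre at $\infty$ is the Fermat hypersurface of dimension $d$, so the open set $U\subseteq\P^1$ over which $\rho$ is smooth contains $\infty$.

Let $V\in DM_c(U)$ be the primitive motive and put $W=V^\Gamma[d]$. Then $W$ is dualisable and
\begin{equation}\label{e4}
W^*\simeq W(d),\qquad\Lambda^nW_\infty=0\ \text{ for $n$ large}.
\end{equation}

Over $\A^1=\P^1-\{\infty\}$, the family is given in $\P^N\times\A^1$ by
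\[z_1^E+\dots+z_N^E+t^Ey^E+y^Eg(z/y)=0.\]
The divisor $y=0$ is $Y\times\A^1$, where $Y$ is the Fermat hypersurface of dimension $d-1$, and $\rho$ is smooth along all of it. Let $\alpha:A\to\A^1$ be the complement of this divisor. It is affine, and $A_t/\Gamma=B_{t^E}$.

2) \emph{Base change.} For any $S\to\A^1$ and $K\in DM_c(S)$, relative purity along $Y\times S$ gives an exact triangle
\begin{equation}\label{e5}
h(Y)\otimes K(-1)[-2]\to(\rho_S)_*\rho_S^*K\to(\alpha_S)_*\alpha_S^*K\by{+1}.
\end{equation}
The first two terms are direct images by proper morphisms, so they satisfy base change and the projection formula. Hence the third one does too:
\[(\alpha_*\un)_{|S}\otimes K\iso(\alpha_S)_*\alpha_S^*K.\]
Let $\alpha_m:A_m\to\A^1$ be the $m$-th fibre power of $\alpha$. Taking $S=A_{m-1}$, we find by induction that $(\alpha_m)_*\alpha_m^*K\simeq(\alpha_*\un)^{\otimes m}\otimes K$ for $K\in DM_c(\A^1)$. We apply this to $K=u_!\un$, where $u$ is the inclusion of $U_0=U-\{\infty\}$ in $\A^1$. With \eqref{e2}, we get
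\begin{equation}\label{e6}
R\Gamma(\A^1,u_!u^*(\alpha_*\un)^{\otimes m})\simeq h(A_m,\alpha_m^{-1}(\A^1-U_0))\in D^{\le md+1}.
\end{equation}

3) \emph{The invariant part.} A character $(a_i)$ of $\mu_E^N$ is trivial on $\Gamma$ if and only if each $a_i$ lies in the subgroup of order $e_i$ of $\Z/E$. These subgroups are in direct sum, so $\sum a_i=0$ then forces all $a_i$ to vanish. Thus the primitive motive of $Y$ has no $\Gamma$-invariants, and $h(Y)^\Gamma=\bigoplus_{i=0}^{d-1}\un(-i)[-2i]$.

Take $\Gamma$-invariants in \eqref{e5}, with $S=U_0$ and $K=\un$. The first map sends $\xi^i$ to $\xi^{i+1}$, so it is the inclusion of the summands $i=1,\dots,d$ of $T$. Therefore
\begin{equation}\label{e7}
u^*(\alpha_*\un)^\Gamma[d]\simeq\un[d]\oplus W_{|U_0}.
\end{equation}
In particular $W_t\in D^{\le0}$ for $t\in U_0(k)$. From \eqref{e6} and \eqref{e7} we deduce
\begin{equation}\label{e8}
R\Gamma(\A^1,u_!(W_{|U_0})^{\otimes m})\in D^{\le1}\quad\text{for all }m\ge1.
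\end{equation}

4) \emph{From the Fermat fibre to the others.} Choose $n$ as in \eqref{e4} and put $L=\Lambda^nW$, $G=L\otimes L^*$. By \eqref{e4}, $G$ is a summand of $W^{\otimes2n}(nd)$ and $G_\infty=0$. Since $G$ is dualisable, $i_t^!G\simeq G_t(-1)[-2]$ for every $t\in U(k)$, where $i_t$ is the inclusion of $t$. So $i_\infty^!G=0$. Writing $v$ for the inclusion of $U$ in $\P^1$, we get from localisation at $\infty$ and \eqref{e8}
\[R\Gamma(\P^1,v_!G)\simeq R\Gamma(\A^1,u_!G_{|U_0})\in D^{\le1}.\]

Now let $t\in U_0(k)$. The evaluation $G\to\un$ gives a commutative diagram
\[\begin{CD}
i_t^!G@>>> R\Gamma(\P^1,v_!G)\\
@VVV @VVV\\
i_t^!\un@>>> R\Gamma(\P^1,\un)@>{\operatorname{tr}}>>\un(-1)[-2].
\end{CD}\]
The bottom composition is an isomorphism, because $t$ has degree $1$. Hence the evaluation $L_t\otimes L_t^*\to\un$ factors through
\[Q=R\Gamma(\P^1,v_!G)(1)[2]\in D^{\le-1}.\]
The identity of $L_t$ is the composition $L_t\to L_t\otimes L_t^*\otimes L_t\to L_t$. So $L_t$ is a summand of $Q\otimes L_t$, which lies in $D^{\le-1}$ as $L_t\in D^{\le0}$. This shows that $W_t$ is almost even. By \eqref{e7}, so is
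\[h(B_{t^E})[d]\simeq h(A_t)^\Gamma[d]\simeq\un[d]\oplus W_t.\qedhere\]
\end{proof}

\begin{lemma}\label{l3} Let $k$ be algebraically closed, $d\ge1$, and let $X\subset\A^{d+1}$ be a smooth closed hypersurface. Then $h(X)[d]$ is almost even.
\end{lemma}

\begin{proof} Let $f$ generate the ideal of $X$, and choose integers $e_i$ as in Lemma \ref{l2}. Apply that lemma to $f/\lambda$, over an algebraic closure of $k(\lambda)$. As $k$ is infinite, some $c\in k$ is not one of the exceptional values. Consider the family
\[f(x)+\lambda\Big(\sum x_i^{e_i}+c\Big)=0\]
over the $\lambda$-line. It is smooth along its special fibre $X$, and $h(X_\eta)[d]$ is almost even by Lemma \ref{l1} b). Proposition \ref{p2} applies with $T=\Spec k$.
\end{proof}

\begin{lemma}\label{l4} Over an algebraically closed field, an integral scheme of dimension $d$ has a dense open subset isomorphic to a smooth closed hypersurface of $\A^{d+1}$.
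\end{lemma}

\begin{proof} Choose a separating transcendence basis $x=(x_1,\dots,x_d)$ and a primitive element $y$ which is integral over $k[x]$. Let $\phi(x,y)$ be its minimal polynomial, monic of degree $m$ in $y$. For a suitable nonzero $g\in k[x]$, the scheme $\{\phi=0,\ g\ne0\}$ is smooth and isomorphic to a dense open subset of the given one. The polynomial $f(x,y')=g^m\phi(x,y'-1/g)$ is congruent to $(-1)^m$ modulo $g$. So $g$ is invertible on $\{f=0\}$, and $y=y'-1/g$ identifies this hypersurface with $\{\phi=0,\ g\ne0\}$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{t1}] By Lemma \ref{l1} a) and c), it is enough to show that $h(X)[d]$ is almost even when $X$ is affine of dimension $\le d$. We argue by induction on $d$, for all fields at once. By Lemma \ref{l1} b) we may assume $k$ algebraically closed. The case $d=0$ is clear, as is the case $\dim X<d$. So let $X$ be reduced of dimension $d\ge1$, and write $X=\bar X-H_0$, where $\bar X\subseteq\P^N$ is its closure and $H_0$ is the hyperplane at infinity.

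By Lemma \ref{l4}, there is an open $U\subseteq X$ which is a disjoint union of smooth affine hypersurfaces of dimension $d$, and such that $Y=\bar X-U$ has dimension $<d$. Choose a pencil $(H_\lambda)$ of hyperplanes through $H_0$ which meets the set $\Omega$ of Proposition \ref{p1}. Let $K=k(\lambda)$ and let $H\in\Omega(K)$ be the generic member. Then
\[P=h(\bar X_K-H,Y_K-H)[d]\]
is a cell, and there is an exact triangle
\[h(U_K\cap H)[d-1]\to P^*(-d)\to h(U_K)[d]\by{+1}.\]
The first term is almost even by induction, and the third by Lemma \ref{l3}. So $P^*$ is almost even, and then $P$ is almost even by Lemma \ref{l1} c). Since $h(Y_K-H)[d]\in D^{\le-1}$, the triangle \eqref{e1} shows that $h(\bar X_K-H)[d]$ is almost even.

Finally, $\{(x,\lambda)\mid x\notin H_\lambda\}$ is open in $\bar X\times\A^1$ and affine over $\A^1$. Its generic fibre is $\bar X_K-H$ and its special fibre is $X$. Proposition \ref{p2}, with $T=\bar X$, shows that $h(X)[d]$ is almost even.
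\end{proof}

\section{Proofs of Corollary \protect\ref{c1} and Theorems \protect\ref{t2} and \protect\ref{t3}}\label{s5}

\begin{proof}[Proof of Corollary \ref{c1}] The functor $R$ sends $D^{\le a}$ to complexes without cohomology in degrees $>a$. So it kills $D^{-\infty}$ and, duality being exact on $\sA$, it sends cells to $\sA$. By Theorem \ref{t1}, the image of a cell is killed by an exterior power. The objects of $\sA$ with this property form a Serre subcategory, stable under tensor products and duals. It contains all the $H^iR(M)$ by Corollary \ref{c0}. If $\End_\sA(\un)$ is a field, it is Tannakian by Deligne's criterion \cite[Th. 7.1]{tann}.
\end{proof}

Statement (WL) says that $\Hom(M,\un)=0$ for all $M\in D^{\le-1}$. It passes to a finite extension $p:\Spec k'\to\Spec k$, because $\Hom(M,\un)=\Hom(p_*M,\un)$.

\begin{proof}[Proof of Theorem \ref{t2}] a) Let $L=\Lambda^{r+1}P$. By Theorem \ref{t1}, $L\otimes L^*\in D^{-\infty}$. So the evaluation $L\otimes L^*\to\un$ vanishes, and $L=0$. Schur finite objects form a thick subcategory \cite{mazza}, so the second claim follows from Corollary \ref{c0}.

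b) Let $X\subset\P^N$ have dimension $d$, codimension $c\ge1$ and primitive motive $V$. The complement of $X$ is a union of $c$ affine open subsets, so $h(\P^N-X)\in D^{\le N+c-1}$ by Mayer--Vietoris. In the Gysin triangle
\[h(X)(-c)[-2c]\to h(\P^N)\to h(\P^N-X)\by{+1},\]
the first map is the transpose of the restriction $h(\P^N)\to h(X)$. The latter factors through $T$, so the former vanishes on $V(-c)[-2c]$. Hence $V(-c)[1-2c]$ is a summand of $h(\P^N-X)$, and $V\in D^{\le N-c}=D^{\le d}$. By self-duality $V[d]$ is a cell, and a) applies.

c) This is Bondarko's argument \cite{bcons}. The weight complex functor $DM_{gm}(k)\to K^b(\Chow(k))$ is a triangulated $\otimes$-functor which is the identity on Chow motives \cite{bres,aoki}. Compose it with the projection to $K^b(\Num(k))$. As $\Num(k)$ is abelian semisimple \cite{jannsen}, the image of a cell has the form $\bigoplus M_i[-i]$. By a), each $M_i[-i]$ is killed by an exterior power, so each $M_i$ is finite dimensional. The complexes with finite dimensional cohomology objects form a thick subcategory of $K^b(\Num(k))$. By Corollary \ref{c0} it contains the image of $DM_{gm}(k)$, hence every numerical motive.
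\end{proof}

Until the proof of the converse in Theorem \ref{t3}, we assume that $k=\F_q$ and that (WL) holds. By Theorem \ref{t2} a), a cell of rank $0$ is zero. More generally, an endomorphism $f$ of a cell of rank $r$ is killed by the characteristic polynomial of its realisation, which has rational coefficients. This Cayley--Hamilton identity is the partial trace of $a_{r+1}\circ(1\otimes f^{\otimes r})=0$ over the last $r$ factors. In particular, $f$ is invertible if its realisation is.

The Frobenius endomorphisms of smooth schemes commute with finite correspondences. They therefore define an automorphism $F$ of the identity functor of $DM_{gm}(k)$, compatible with shifts and tensor products. We normalise it to act on $h(X)$ by pull-back, hence on $\un(-1)$ by $q$. By Cayley--Hamilton and Corollary \ref{c0}, $F$ is algebraic over $\Q$ on every object $M$. So there is a functorial decomposition
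\[M=\bigoplus_\alpha M_\alpha,\]
where $\alpha$ runs through $\bar\Q^*$ modulo conjugation, and the minimal polynomial of $\alpha$, evaluated at $F$, is nilpotent on $M_\alpha$. The functors $M\mapsto M_\alpha$ are exact, and
\[(M_\alpha)^*=(M^*)_{1/\alpha},\qquad M(-1)_\alpha=M_{\alpha/q}(-1).\]

Define the real number $w(\alpha)$ by $|N_{\Q(\alpha)/\Q}\,\alpha|=q^{w(\alpha)[\Q(\alpha):\Q]/2}$. For $X$ smooth and projective, the characteristic polynomial of $F$ on $H^i(X)$ has rational coefficients, and its roots have absolute value $q^{i/2}$ \cite{weil2}; so they satisfy $w(\alpha)=i$. When we pass to $\F_{q^r}$ we replace $\alpha$ by $\alpha^r$. This does not change $w(\alpha)$, and $M_\alpha$ becomes a summand of the new $M_{\alpha^r}$.

\begin{lemma}\label{l5} Let $X$ be smooth, projective and geometrically connected of dimension $n\ge2$, and let $\alpha\in\bar\Q^*$. After a finite extension of $k$, there is a smooth ample divisor $Y\subset X$ such that no conjugate of $\alpha$ is an eigenvalue of $F$ on $H^{n-1}(Y)/H^{n-1}(X)$.
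\end{lemma}

\begin{proof} We use Deligne's gcd theorem (\cite[4.5.1]{weil2}, see also \cite{km}). For a suitable Lefschetz pencil $(Y_t)$ of hypersurface sections, defined after a finite extension of $k$, it states the following. The polynomial $\Pi(T)=\det(1-TF\mid H^{n-1}(X))$ is the least common multiple of the polynomials $\prod(1-\beta_iT)$ such that $\prod(1-\beta_i^rT)$ divides $\det(1-TF\mid H^{n-1}(Y_t))$ for all $r$ and all $t\in\F_{q^r}$ with $Y_t$ smooth. So the condition fails for $(1-\alpha T)\Pi(T)$ at some $t$. Then $\alpha^r$ is not an eigenvalue on $H^{n-1}(Y_t)/H^{n-1}(X)$. Nor are its conjugates, by rationality of the characteristic polynomials.
\end{proof}

\begin{prop}\label{p3} Let $X$ be smooth and projective of pure dimension $n$, let $\alpha\in\bar\Q^*$ and put $w=w(\alpha)$.\\
a) We have $h(X)_\alpha\in D^{\le\lfloor w\rfloor}$.\\
b) If $w<n$ and $Y\subset X$ are as in Lemma \ref{l5}, then $h(X)_\alpha\iso h(Y)_\alpha$.
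\end{prop}

\begin{proof} We argue by induction on $n$, for all finite extensions of $k$ at once. By Lemma \ref{l1} b) we may enlarge $k$, and so assume $X$ geometrically connected with a rational point $x$. The case $n=0$ is trivial. If $n=1$, then $h(X)=\un\oplus h^1\oplus\un(-1)[-2]$ with $\un\oplus h^1\simeq h(X-x)$. By self-duality $h^1[1]$ is a cell, and by Cayley--Hamilton $h^1_\alpha=0$ unless $w=1$. This gives a) for curves.

Let $n\ge2$, and take $Y$ as in Lemma \ref{l5}. Consider the Gysin triangle
\[h(Y)_{\alpha/q}(-1)[-2]\to h(X)_\alpha\to h(X-Y)_\alpha\by{+1}.\]
Since $w(\alpha/q)=w-2$, the first term lies in $D^{\le\lfloor w\rfloor}$ by induction. The third lies in $D^{\le n}$. This proves a) if $w\ge n$.

If $w<n$, we get $h(X)_\alpha\in D^{\le n}$, while $h(Y)_\alpha\in D^{\le n-1}$ by induction. By \eqref{e1}, the object $P=h(X,Y)_\alpha[n]$ lies in $D^{\le0}$. Its dual is a summand of $h(X-Y)(n)[n]$, so $P$ is a cell. In the exact sequence
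\[0\to H^{n-1}(Y)/H^{n-1}(X)\to H^n(X,Y)\to H^n(X),\]
no conjugate of $\alpha$ is an eigenvalue on either of the outer terms. So $P$ has rank $0$, and $P=0$. This proves b), and a) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}] a) We have
\begin{equation}\label{e9}
(h(X)_\alpha)^*\simeq h(X)_{q^n/\alpha}(n)[2n].
\end{equation}
Proposition \ref{p3} a), applied to $\alpha$ and to $q^n/\alpha$, shows that $h(X)_\alpha[\lfloor w(\alpha)\rfloor]$ is a cell. If it is nonzero, its rank is positive. Then $\alpha$ is an eigenvalue on $H^{\lfloor w(\alpha)\rfloor}(X)$, and $w(\alpha)$ is an integer. Put $h^w(X)=\bigoplus_{w(\alpha)=w}h(X)_\alpha$. Then $h^w(X)[w]$ is a cell with realisation $H^w(X)$, and it is killed by an exterior power by Theorem \ref{t2} a).

b) We treat each $\alpha$ with $w(\alpha)=w$ separately, by induction on $n$. The source and target are cells shifted by $-w$, and the realisation of $L^{n-w}$ is invertible by the hard Lefschetz theorem \cite[4.1.1]{weil2}. So both sides vanish unless $\alpha$ is an eigenvalue on $H^w(X)$, which we now assume. Then $\alpha$ is conjugate to $q^w/\alpha$. By \eqref{e9}, the $\alpha$-part of $L^{n-w}$ is a morphism
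\[h(X)_\alpha\to(h(X)_\alpha)^*(-w)[-2w].\]
By Cayley--Hamilton, it is invertible as soon as its source and target are abstractly isomorphic. We may extend $k$, since this is conservative. The cases $w=n$ and $n\le1$ are clear. Otherwise $h(X)_\alpha\simeq h(Y)_\alpha$ by Proposition \ref{p3} b). As $w\le\dim Y$, the induction hypothesis for $Y$ provides the required isomorphism.

c) Since $F$ is natural and is the identity on $\un$, we have
\[H^i(X,\Q(m))=\Hom(\un,h(X)_{q^m}(m)[i])=\Hom(P^*[2m-i],\un),\]
where $P=h(X)_{q^m}(m)[2m]$ is a cell. By (WL), this group vanishes for $i<2m$. Finally, $K_j(X)\otimes\Q\simeq\bigoplus_mH^{2m-j}(X,\Q(m))$.

We now prove the converse, no longer assuming (WL). By c), we have $\Hom(M,M'[i])=0$ for Chow motives $M,M'$ and $i\ne0$. Hence the weight complex functor identifies $DM_{gm}(k)$ with $K^b(\Chow(k))$. By finite dimensionality, numerically trivial endomorphisms are nilpotent \cite{kimura,ak}. As $\Num(k)$ is semisimple, a numerically nontrivial morphism of Chow motives therefore induces an isomorphism between nonzero direct summands. After cancelling finitely many such summands, any object is represented by a complex $C$ whose differentials are numerically trivial, hence homologically trivial.

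Suppose that $C\in D^{\le-1}$. Its realisation has no cohomology in degree $0$, so the same is true of the Chow motive $C^0$. Thus $1$ is not a root of the characteristic polynomial of $F$ on the cohomology of $C^0$. By nilpotence, a power of this polynomial kills $F$ on $C^0$. So $\Hom(C^0,\un)=0$, and $\Hom(C,\un)=0$.
\end{proof}

\begin{rk} Apart from Theorem \ref{t3} c), we used (WL) only for objects of $D^{-\infty}$. So Theorem \ref{t2} and Theorem \ref{t3} a), b) still hold if $H_j(X,\Q(m))$ is only assumed to vanish for $j>\dim X+c$, with $c$ independent of $X$ and $m$. Thus a single hypersurface whose motive is not finite dimensional would produce affine varieties with motivic homology arbitrarily far above their dimension.
\end{rk}

\begin{rk} We do not know whether (WL) implies Theorem \ref{t3} a) and b) in characteristic $0$. The proof above would need a substitute for Frobenius, which serves in Lemma \ref{l5} to separate $H^{n-1}(X)$ from the vanishing cohomology of a hyperplane section.
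\end{rk}

\begin{thebibliography}{99}

\bibitem{ak} Y. Andr\'e, B. Kahn, \emph{Nilpotence, radicaux et structures mono\"\i dales} (with an appendix by P. O'Sullivan), Rend. Sem. Mat. Univ. Padova {\bf 108} (2002), 107--291.

\bibitem{aoki} K. Aoki, \emph{The weight complex functor is symmetric monoidal}, Adv. Math. {\bf 368} (2020).

\bibitem{ayoub} J. Ayoub, \emph{The motivic vanishing cycles and the conservation conjecture}, in Algebraic cycles and motives, vol. 1, London Math. Soc. Lecture Note Ser. {\bf 343}, Cambridge Univ. Press, 2007.

\bibitem{bvk} L. Barbieri-Viale, B. Kahn, \emph{A note on relative duality for Voevodsky motives}, Tohoku Math. J. {\bf 60} (2008), 349--356.

\bibitem{univ} L. Barbieri-Viale, B. Kahn, \emph{Universal Weil cohomology}, arXiv:2401.14127.

\bibitem{beil} A. Beilinson, \emph{On the derived category of perverse sheaves}, in $K$-theory, arithmetic and geometry, Lect. Notes in Math. {\bf 1289}, Springer, 1987, 27--41.

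\bibitem{bsurvey} M. Bondarko, \emph{Weight structures and motives; comotives, coniveau and Chow-weight spectral sequences, and mixed complexes of sheaves: a survey}, arXiv:0903.0091.

\bibitem{bres} M. Bondarko, \emph{$\Z[1/p]$-motivic resolution of singularities}, Compositio Math. {\bf 147} (2011), 1434--1446.

\bibitem{bcons} M. Bondarko, \emph{Conservativity of realizations implies that numerical motives are Kimura-finite and motivic zeta functions are rational}, arXiv:1807.10791.

\bibitem{cis} D.-C. Cisinski, \emph{Cohomological methods in intersection theory}, arXiv:1905.03478.

\bibitem{cd} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, 2019.

\bibitem{weil2} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES {\bf 52} (1980), 137--252.

\bibitem{tann} P. Deligne, \emph{Cat\'egories tannakiennes}, in The Grothendieck Festschrift II, Progr. Math. {\bf 87}, Birkh\"auser, 1990, 111--195.

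\bibitem{geisser} T. Geisser, \emph{Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$}, $K$-Theory {\bf 13} (1998), 109--122.

\bibitem{gul} V. Guletski\u\i, \emph{Finite-dimensional objects in distinguished triangles}, J. Number Theory {\bf 119} (2006), 99--127.

\bibitem{hart} R. Hartshorne, \emph{Equivalence relations on algebraic cycles and subvarieties of small codimension}, in Algebraic geometry (Arcata 1974), Proc. Sympos. Pure Math. {\bf 29}, AMS, 1975, 129--164.

\bibitem{jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. {\bf 107} (1992), 447--452.

\bibitem{kahn} B. Kahn, \emph{\'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini}, Ann. Sci. \'Ec. Norm. Sup. {\bf 36} (2003), 977--1002.

\bibitem{km} N. Katz, W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. {\bf 23} (1974), 73--77.

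\bibitem{kimura} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. {\bf 331} (2005), 173--201.

\bibitem{mazza} C. Mazza, \emph{Schur functors and motives}, $K$-Theory {\bf 33} (2004), 89--106.

\bibitem{ks} T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. {\bf 31} (1979), 97--115.

\bibitem{soule} C. Soul\'e, \emph{Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur un corps fini}, Math. Ann. {\bf 268} (1984), 317--345.

\bibitem{voetri} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Studies {\bf 143}, Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
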